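\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}

\title[No wandering domains over semi-Siegel bases]{A no-wandering-domain
theorem over semi-Siegel bases with applications to polynomial maps of $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sullivan's theorem states that every Fatou component of a rational map is
eventually periodic. For polynomial skew products it can fail over a parabolic
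basin, and the known positive results concern a base that is either attracted
to a point or rotated. From dimension two onwards a base can combine these
behaviours, by being attracted to a curve that is itself rotated. We prove that
skew products with unicritical fibres have no wandering Fatou components over
such a base. There is no condition on the rotation number, the normal
multipliers or the critical orbits. We also treat attracting basins and
rotation domains of any dimension. This settles the wandering domain problem for
unicritical skew products over every two-dimensional domain in which compact
sets have relatively compact orbits.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial skew product is built from a holomorphic map
$\sigma\colon\Omega\to\Omega$ and a polynomial $f_x$ for each $x\in\Omega$. One
iterates $F(x,w)=(\sigma x,f_x(w))$ and asks whether every Fatou component is
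eventually periodic, as Sullivan \cite{Su} proved for a single polynomial.
Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR} showed that the answer
can be negative. Dujardin \cite[Question 3.2]{Du} has asked for substantial
families of maps in higher dimension for which it is positive.

The example of \cite{ABDPR} lies over a parabolic basin, where the base orbits
leave every compact set. The positive results fall into two groups.

\begin{description}
\item[Attracting case] The base orbits converge to a fixed point. The fibre
maps along an orbit converge to one polynomial, with whose dynamics they can be
compared.
\item[Rotation case] The base is a rotation. There is no limiting polynomial,
but many components in a wandering orbit would have to lie over the same base
point.
\end{description}

If $\Omega$ has dimension one and the base orbits stay in compact sets, there is
essentially no other possibility. In dimension two there is a third, familiar
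from the classification of recurrent Fatou components \cite{BS,FS}: the orbits
may converge to a curve on which $\sigma$ is a rotation. We call this the
\emph{semi-Siegel} case, and it is the subject of this paper. Here there is no
limiting polynomial and typical base points are not recurrent, so both of the
features above are lost.

\subsection{Set-up}

\begin{definition}
A \emph{recurrent base} is an open holomorphic self-map $\sigma$ of a domain
$\Omega\subset\C^m$ such that the forward orbit of each compact set is
relatively compact in $\Omega$.
\end{definition}

The structure of such maps is classical (compare \cite[Chapter 2]{Ab}). By
Montel's theorem the closure of the iterates is a compact commutative semigroup,
so their cluster points form a group. Its identity is a holomorphic retraction
$\rho$ commuting with $\sigma$. The \emph{limit manifold} $S=\rho(\Omega)$ is a
closed connected submanifold, $\tau=\sigma|_S$ is an automorphism of $S$, and
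the powers of $\tau$ are dense in a compact abelian group $G$. We give $G$ an
invariant metric. If $\dim S=1$, then $G$ is finite or is a circle acting by
rotations.

Taking an iterate of $\sigma$ close to $\rho$, we obtain for each compact subset
of $\Omega$ constants $C$ and $0<\mu<1$ such that
\begin{equation}\label{eq:attr}
|\sigma^nx-\tau^n\rho x|\le C\mu^n|x-\rho x|
\end{equation}
on that subset. We put $\nu=\frac12\log(1/\mu)$.

Let $d\ge2$ and let $c\colon\Omega\to\C$ be holomorphic. The associated
\emph{unicritical skew product} is
\[
F(x,w)=(\sigma x,f_x(w)),\qquad f_x(w)=w^d+c(x).
\]
Completing the square brings any monic quadratic family into this form. We write
$f^{(n)}_x=f_{\sigma^{n-1}x}\circ\dots\circ f_x$ and $D(r)=\{|w|<r\}$, and we
denote by $X_x$ the slice of a set $X\subset\Omega\times\C$ over $x$.

Let $\K$ be the closed set of points with bounded orbit. We always work over a
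compact forward invariant subset of $\Omega$, over which
$\K\subset\{|w|\le R\}$ for some $R\ge1$. The complement of $\K$ is an invariant
Fatou component, and the other Fatou components are the components of
$\inte\K$. For such a component $W$, let $W_n$ be the component containing
$F^n(W)$. We say that $W$ is \emph{wandering} if the $W_n$ are distinct.

\subsection{No-wandering-domain theorems}

Lilov \cite{Li} excluded wandering components near a superattracting invariant
fibre. Peters and Vivas \cite{PV} showed that over a geometrically attracting
fixed point single vertical discs can wander. After partial results
\cite{PS,Ji}, the unicritical case was settled as follows.

\begin{theorem}[Ji and Shen \cite{JS}]
If $0<|\lambda|<1$, then $(z,w)\mapsto(\lambda z,w^d+c(z))$ has no wandering
Fatou component near $\{z=0\}$.
\end{theorem}

The rotation case was studied by Peters and Raissy \cite{PR}, under conditions
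on the rotation number and on the critical orbits. Recently Ye \cite{Ye1} found
a proof of Sullivan's theorem based on hyperbolic area, and applied the method
to elliptic polynomial skew products \cite{Ye2}. The classification of Fatou
components in the attracting polynomial case is taken up by Potthink \cite{Po}.
As far as we know, all of these results concern a one-dimensional base, and we
claim nothing new for $m=1$.

\begin{maintheorem*}
Let $F$ be a unicritical skew product over a recurrent base $\Omega\subset\C^m$
with limit manifold $S$. If $\dim S\le1$ or $S=\Omega$, then $F$ has no wandering
Fatou component. In particular this holds over every recurrent base of dimension
two.
\end{maintheorem*}

The map $\sigma$ need not be invertible in the directions normal to $S$. We do
not treat fibres with several critical points, or the range $2\le\dim S<m$; see
Section \ref{sec:nec}.

As in \cite{Li,Ji,JS}, the plan is to bound from below the vertical size of a
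wandering orbit. We show that it decays subexponentially. This forces the orbit
to meet $S\times\C$, where Ye's area method applies. The lower bound rests on the
fact that returns to the critical point over $S$ cannot be contracting, a
principle used for a single polynomial in \cite{LPS}. The main difficulty is to
transfer to $S$ returns that are much closer than the distance from the orbit to
$S$. For this we approximate long compositions by polynomials of bounded degree,
and control these polynomials with the semi-invertible Oseledets theorem of
Froyland, Lloyd and Quas \cite{FLQ}.

\subsection{Overview}

Section \ref{sec:prelim} contains three independent tools: an inequality for
polynomials along base orbits, the area argument, and a combinatorial lemma. In
Section \ref{sec:main} we prove the Main Theorem and discuss its hypotheses.
Section \ref{sec:apps} gives two applications to polynomial maps of $\C^3$.

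\section{Base orbits, vertical components and routes}\label{sec:prelim}

\subsection{Polynomials along base orbits}

We need the following special case of the main theorem of \cite{FLQ}. The space
$E(y)$ is a sum of finitely many Oseledets subspaces.

\begin{theorem}[Froyland, Lloyd and Quas \cite{FLQ}]\label{thm:FLQ}
Let $\beta$ be a homeomorphism of a compact metric space with an ergodic
invariant Borel probability. Let $y\mapsto\mathcal L_y$ be a norm-continuous
family of compact operators on a Banach space, whose cocycle over $\beta$ has
finite top Lyapunov exponent. For each $K>0$ there is a measurable family of
finite-dimensional subspaces $E(y)$ such that, almost everywhere,
$\mathcal L_yE(y)=E(\beta y)$ and $E(y)$ has a closed complement all of whose
vectors have Lyapunov exponent less than $-K$.
\end{theorem}

For $y\in S$ let $N_y=I-D\rho_y$, a projection onto the tangent space of
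$\rho^{-1}(y)$ at $y$. For small $v\in\C^m$ let $\chi_y(v)$ be the point
$x\in\rho^{-1}(y)$ near $y$ with $N_y(x-y)=N_yv$. Then $(y,v)\mapsto\chi_y(v)$ is
a holomorphic submersion, and $\chi_y(x-y)=x$ for $x\in\rho^{-1}(y)$ near $y$.

\begin{proposition}\label{prop:extra}
Suppose $\dim S=1$, and let $X\Subset\Omega$ be an open set on which $\rho$ is a
submersion. For almost every $z\in\rho(X)$ and every $K>0$ there is $C$ such
that, for all $n$ and all polynomials $\Phi$ on $\C^m$,
\[
|\Phi(\tau^nz)|\le C\sup_{x\in X,\ \rho x=z}|\Phi(\sigma^nx)|
+Ce^{-Kn}\sup_{|x-\tau^nz|\le1}|\Phi(x)|.
\]
\end{proposition}

\begin{proof}
Let $\mathbb B$ be a small ball about $0\in\C^m$. By \eqref{eq:attr} we can choose
$q$ so that $h_y(v)=\sigma^q\chi_y(v)-\tau^qy$ maps $\mathbb B$ into
$\frac12\mathbb B$ for all $y\in G\rho(X)$. Then $h_y(0)=0$ and
$\sigma^q\circ\chi_y=\chi_{\tau^qy}\circ h_y$.

Let $\beta=\tau^{-q}$, acting on one of its orbit closures with Haar measure, and
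set $\mathcal L_y\varphi=\varphi\circ h_{\beta y}$ on $H^\infty(\mathbb B)$. These
operators are compact and depend continuously on $y$. They have norm one and fix
the constants, so the top exponent is zero. Take $E(y)$ from Theorem
\ref{thm:FLQ}, with $qK+1$ in place of $K$.

Let $e_n(y)$ be the norm of the operator induced by the cocycle from
$H^\infty/E(y)$ to $H^\infty/E(\beta^ny)$. This sequence is submultiplicative, and
by uniform boundedness its growth rate is at most $-qK-1$. By Kingman's theorem,
applied to $\beta$ and to $\beta^{-1}$, the sequence $e_n(\beta^{-n}y)$ has the
same growth rate. Write $h^{(n)}_y=h_{\beta^{-(n-1)}y}\circ\dots\circ h_y$. For
almost every $y$ we obtain
\[
\dist\big(\varphi\circ h^{(n)}_y,E(y)\big)\le C(y)e^{-qKn}\|\varphi\|
\qquad\text{for all $n$ and $\varphi$}.
\]
The supremum over a non-empty open set $X'\subset\mathbb B$ is a norm on the
finite-dimensional space $E(y)$. Hence
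\[
|\varphi(0)|\le C\sup_{X'}|\varphi\circ h^{(n)}_y|+Ce^{-qKn}\|\varphi\|.
\]
Apply this with $y=\tau^jz$, $X'=\chi_y^{-1}(\sigma^jX)$ and
$\varphi=\Phi\circ\chi_{\tau^{qn}y}$, for $q$ consecutive large values of $j$. The
finitely many remaining times are absorbed in $C$.

The inequality thus holds almost everywhere on each $G$-orbit. The set where it
holds is Borel, since it suffices to test countably many $\Phi$. Fubini's theorem
completes the proof.
\end{proof}

\subsection{Vertical components}

A \emph{vertical component} over $x$ is a component of the interior of $\K_x$. It
is simply connected by the maximum principle, and $f_x$ maps it properly onto a
vertical component over $\sigma x$.

For $(x,w)\in\K$ let $\rad(x,w)$ be the distance from $w$ to $\C\setminus\K_x$. If
$a_{n,j}(x,w)$ is the $j$th Taylor coefficient of $f^{(n)}_x$ at $w$, then
Cauchy's estimates give
\[
-\log\rad(x,w)=\sup_{n\ge0,\ j\ge1}\frac1j\log\frac{|a_{n,j}(x,w)|}{R}.
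\]
So the composition of $-\log\rad$ with any holomorphic map into $\K$ satisfies
the sub-mean value inequality.

\begin{lemma}\label{lem:shadow}
For each $h>0$ there is $\eps>0$ with the following property. Let $w,w'$ be at
hyperbolic distance at most $h$ in a vertical component over $x$. If
\[
\sum_{k\ge0}\frac{|c(\sigma^kx')-c(\sigma^kx)|}{\rad F^{k+1}(x,w)}<\eps,
\]
then $(x',w')\in\K$.
\end{lemma}

\begin{proof}
Let $U_k$ be the vertical component containing $w_k=f^{(k)}_x(w)$. By Koebe's
theorems, points within hyperbolic distance $h+1$ of $w_k$ are at distance at
least $\rad F^k(x,w)/C(h)$ from $\partial U_k$. The maps $f_{\sigma^kx}$ do not
increase hyperbolic distance. Replacing $f_{\sigma^kx}$ by $f_{\sigma^kx'}$
therefore adds at most $C'(h)$ times the $k$th term of the series. By induction
$f^{(k)}_{x'}(w')$ stays in $U_k$, within distance $h+1$ of $w_k$.
\end{proof}

The next proof uses the area method of Ye \cite{Ye1,Ye2}. We give it in full
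because we need sets that are not known to be Fatou components over $S$. Let
$\K^\circ$ be the interior of $\K\cap(S\times\C)$ in $S\times\C$.

\begin{proposition}\label{prop:area}
Let $X_n\subset\K^\circ$, $n\ge0$, be non-empty open sets with
$F(X_n)\subset X_{n+1}$. Suppose that every slice $(X_n)_y$ is a union of
components of $\K^\circ_y$. Then the $X_n$ are not pairwise disjoint.
\end{proposition}

\begin{proof}
Give $S$ a $G$-invariant smooth volume. For fixed $w$, the function
$-\log\rad(\cdot,w)$ is locally bounded on $\{y:(y,w)\in\K^\circ\}$. By the sub-mean
value inequality it is upper semicontinuous at its Lebesgue points. Hence, for
almost every $y$, the slice $\K^\circ_y$ contains the disc of radius $\rad(y,w)$
about each of its rational points $w$. For such $y$ the slice $\K^\circ_y$ is a
union of vertical components, and so is each $(X_n)_y$.

Suppose that the $X_n$ are disjoint. Define
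\[
P_0(y)=\{0,1,\infty\},\qquad P_{n+1}(\tau y)=\{0,1\}\cup f_y(P_n(y)).
\]
These sets increase with $n$, and $P_n(y)$ has at most $2n+3$ points. Let
$\alpha_n(y)$ be the area of $(X_n)_y$ in the hyperbolic metric of the complement
of $P_n(y)$. By Gauss--Bonnet,
\begin{equation}\label{eq:GB}
\sum_{n\le N}\alpha_n(y)\le2\pi(2N+1).
\end{equation}

We use the following fact, obtained by applying the theorems of Montel and
Hurwitz to universal covering maps. Suppose that $Z_i\supset\{0,1,\infty\}$ are
finite, and that every boundary point of a hyperbolic domain $U$ is a limit of
points $\zeta_i\in Z_i$. Then on $U$ the lower limit of the hyperbolic densities
of the complements of the $Z_i$ is at least the density of $U$. In particular,
by Fatou's lemma, $\alpha_n$ is lower semicontinuous.

Choose a small ball $B\subset S$ and $w$ with $B\times\{w\}\subset X_0$. For
$z\in B$ let $U_n$ be the vertical component containing $f^{(n)}_z(w)$. For almost
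every $z$ we have $U_n\subset(X_n)_{\tau^nz}$ for all $n$. The sets
$\{y\in GB:(y,0)\in X_n\}$ are disjoint and $GB$ has finite volume. So by
Borel--Cantelli, for almost every $z$ there is $k$ with $0\notin U_n$ for $n\ge k$.

The map $g=f^{(n-k)}_{\tau^kz}$ is then conformal from $U_k$ to $U_n$. It is a
covering over the complement of $P_n(\tau^nz)$. Thus $\alpha_n(\tau^nz)$ is at
least the area of $U_k$ in the complement of $Z_n=g^{-1}(P_n(\tau^nz))$. The set
$Z_n$ contains the preimages of $0$ and $1$ under $f^{(l)}_{\tau^kz}$ for all
$l\le n-k$, so by Montel's theorem it approaches every point of $\partial U_k$.
Since $U_k$ has infinite hyperbolic area, $\alpha_n(\tau^nz)\to\infty$. Hence
$\int_{GB}\alpha_n\to\infty$, which contradicts \eqref{eq:GB}.
\end{proof}

\subsection{Routes}\label{sec:routes}

The following model describes a disc that passes the critical point finitely
many times. The level $L$ stands for minus the logarithm of its radius, and $b_j$
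for minus the logarithm of its distance to the critical point.

For $1\le j\le H$ we are given a \emph{depth} $b_j\in[0,\infty]$, a \emph{colour},
and an increasing $Q$-bi-Lipschitz homeomorphism $\Theta_j$ of $[0,\infty)$. For
$j<H$ we are given a \emph{cost} $A_j\in[0,\infty)$. A state $(j,L)$ is a
\emph{hit} if $L\le b_j$. A \emph{route} is a finite succession of moves of two
kinds:
\begin{align*}
\text{steps}\quad&(j,L)\mapsto\big(j+1,\ (L+(d-1)\min(b_j,L)-A_j)^+\big),\\
\text{jumps}\quad&(j,L)\mapsto\big(j',\ \min\{b_{j'},
\Theta_{j'}\Theta_j^{-1}(\min(b_j,L))\}\big),
\end{align*}
where a jump requires $j'>j$ to have the colour of $j$. Given $L^*\in(0,\infty]$,
a route is \emph{admissible} if all its levels lie in $(0,L^*]$.

\begin{lemma}\label{lem:routes}
Suppose that on every admissible route
\begin{enumerate}
\item[(i)] the hits have at most $M$ colours;
\item[(ii)] if a hit $(j,L)$ is followed, after at least one step, by a hit
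$(j',L')$ of the same colour, then $\Theta_{j'}^{-1}(L')\le\Theta_j^{-1}(L)$.
\end{enumerate}
Let $K=(dQ^2)^M$. If $KL<L^*$, then every route starting at level $L$ ends at
level at most $KL$.
\end{lemma}

\begin{proof}
Let $E(L)$ be the largest final level of a route starting at level $L$. Each move
is continuous and non-decreasing in the level and preserves level zero. So $E$ is
continuous and non-decreasing, and $E(0)=0$.

Suppose $0<E(L)\le L^*$. Among the routes attaining $E(L)$, choose one with fewest
steps, and among those one with fewest jumps. It is admissible. No two of its hits
of the same colour are separated by a step, since by (ii) a jump between them
would do at least as well. Also, every jump ends at a hit, and a single jump does
at least as well as two consecutive ones. By (i), the route therefore has at most
$M$ jumps and at most $M$ steps starting at hits.

Jumps are $Q^2$-Lipschitz, steps are $d$-Lipschitz, and a step has slope at most
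one near a state that is not a hit. Thus $E(L-\delta)\ge E(L)-K\delta$ for small
$\delta>0$. It follows that $E(L)\le KL$ as long as $E(L)\le L^*$. The lemma follows
by continuity.
\end{proof}

\section{Absence of wandering components}\label{sec:main}

If $S=\Omega$, the Main Theorem follows from Proposition \ref{prop:area} with
$X_n=W_n$. If $S$ is a point, we take the product of $\sigma$ with the identity of a
disc. So we assume that $\dim S=1$ and, for a contradiction, that $W$ is wandering.
Then
\begin{equation}\label{eq:star}
\text{no orbit starting in $W$ accumulates at a point of $\inte\K$.}
\end{equation}

Fix a point of $W$ whose base coordinate is a point where $\rho$ is a submersion.
Such a point exists after replacing $W$ by some $W_n$. Choose local coordinates
$x=(z,u)$ with $\rho x=z$, and a polydisc $V$ in $(z,u,w)$, centred at the chosen
point, with $4V\Subset W$. Let $B\subset S$ be the $z$-factor of $4V$.

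Put $\phi_k(x,w)=f^{(k)}_x(w)$ and $\nabla=(\partial_u,\partial_w)$. For a suitable
constant $C_1$, the functions
\[
v_k=\log\frac R{|\phi_k|},\qquad
\ell_k=\log\frac{C_1}{|\partial_w\phi_k|},\qquad
\ell'_k=\log\frac{C_1}{|\nabla\phi_k|}
\]
are non-negative and plurisuperharmonic on $4V$. Any such function $v$ satisfies
\begin{equation}\label{eq:harnack}
\operatorname{mean}_Vv\le C_2\inf_Vv,\qquad C_2=4^{m+1}.
\end{equation}
Let $\DD_k$ and $\DD'_k$ be the means of $\ell_k$ and $\ell'_k$ over $V$, so that
$\DD'_k\le\DD_k$. Our aim is to show that $\DD_k=o(k)$. With $a=\log(dR^{d-1})$, the
chain rule and \eqref{eq:attr} give
\begin{equation}\label{eq:chain}
\ell_{k+1}=\ell_k+(d-1)v_k-a,\qquad
\nabla\phi_{k+1}=d\phi_k^{d-1}\nabla\phi_k+O(\mu^k).
\end{equation}

Let $V_0\subset V$ be a polydisc with centre $p$ and $z$-factor $B_0$. The
\emph{depth} at time $k$ is $t_k=t_k(V_0)=\inf_{V_0}v_k$. By Cauchy's estimates,
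\begin{equation}\label{eq:cauchy}
t_k\le\ell'_k(p)+O(1)\le\ell_k(p)+O(1),\qquad t_k(V)\le C(\DD'_k+1).
\end{equation}

We shall follow discs around the orbits of points $(x,w_0)\in V_0$. Recall that
$|(\phi+e)^d-\phi^d|\le d|e|(|\phi|+|e|)^{d-1}$. Hence for each $\eps>0$ there is
$r_\eps>0$ such that
\begin{equation}\label{eq:tube}
|w-\phi_k(x,w_0)|\le r_\eps e^{-L}\ \Longrightarrow\
|f_{\sigma^kx}(w)-\phi_{k+1}(x,w_0)|\le r_\eps e^{-L'}
\end{equation}
whenever $L\ge0$ and $L'\le L+(d-1)\min(t_k,L)-a-\eps$. We choose $r_\eps$ to work for
$\eps/2$ as well. Then, by \eqref{eq:attr}, \emph{if $k$ is large and $L'\le\nu k$,
we may replace $f_{\sigma^kx}$ by $f_{\tau^kz}$ in \eqref{eq:tube}}.

\subsection{Returns of the critical point}

Call $\gamma\in G$ \emph{critical} if $\tau^{k_i}\to\gamma$ and $\phi_{k_i}\to0$ on
$4V$ for some $k_i\to\infty$. By normality, convergence to $0$ on $V_0$ suffices.
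For critical $\gamma$, \eqref{eq:star} gives
\begin{equation}\label{eq:crit}
\gamma B\times\{0\}\subset\K\setminus\inte\K.
\end{equation}
Let $Y$ be the $G$-orbit of the closure of the $z$-factor of $V$.

\begin{lemma}\label{lem:close}
At least one of the following holds.
\begin{enumerate}
\item[(A)] There is $\delta>0$ with the following property. Let $\gamma$ be
critical, let $B_1\subset B$ be a disc, and let $q_i\ge1$ satisfy
$\dist(\tau^{q_i},1)\le\delta$.
\begin{enumerate}
\item[(A1)] If $f^{(q_i)}_y(0)\to0$ on $\gamma B_1$, then $\tau^{q_i}\to1$.
\item[(A2)] There are no $r_i\to0$ such that
$f^{(q_i)}_y(\overline{D(r_i)})\subset D(r_i)$ for all $y\in\gamma B_1$.
\end{enumerate}
\item[(B)] There are constants $Q,C$ and functions
$\theta_y\colon\mathbb R\to\mathbb R$, $y\in Y$, with $|\theta_y(0)|\le C$, such that:
\begin{enumerate}
\item[(B1)] $(s'-s)/Q-C\le\theta_y(s')-\theta_y(s)\le Q(s'-s)+C$ for $s\le s'$;
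\item[(B2)] $\theta_y(s)/\theta_{y'}(s)\to1$ as $s\to\infty$ and $|y-y'|\to0$;
\item[(B3)] if $q\ge1$ and $f^{(q)}_y$ maps $D(e^{-\theta_y(s)})$ into
$D(e^{-\theta_{\tau^qy}(s')})$, then $s'\le s+C$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a trapping remark. If $f^{(q)}_y(\overline{D(r)})\subset D(r)$ for all
$y$ in a compact $\tau^q$-invariant set $\Gamma\subset S$, then
$\Gamma\times\{0\}\subset\inte\K$, because the iterates of $\sigma$ are equicontinuous.
If $G$ is finite, this remark and \eqref{eq:crit} give (A) for any small $\delta$. So
let $G$ be a circle. Let $\Pi$ be the interior in $S$ of $\{y:(y,0)\in\K\}$.

Suppose first that $GB\not\subset\Pi$. For critical $\gamma$, the disc $\gamma B$ lies
in a component $\Pi_\gamma$ of $\Pi$. Only finitely many components arise, since
nearby translates of $B$ intersect. The set
$\{s\in G:s\Pi_\gamma\subset\Pi_\gamma\}$ is a proper closed subsemigroup of the
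circle, and hence a finite group. Choose $\delta$ so that the closed
$\delta$-neighbourhood of $1$ meets these groups only in $1$, and so that $sB$ meets
$B$ for $s$ in this neighbourhood.

In (A1) we may assume that $\tau^{q_i}\to s$. By Vitali's theorem,
$f^{(q_i)}_y(0)\to0$ on all of $\Pi_\gamma$. For $y\in\Pi_\gamma$, therefore,
$f^{(n)}_{sy}(0)=\lim_if^{(q_i+n)}_y(0)$ is bounded in $n$. So $s\Pi_\gamma$ lies in
$\Pi$. It is connected and meets $\Pi_\gamma$, whence $s\Pi_\gamma\subset\Pi_\gamma$ and
$s=1$.

In the situation of (A2), (A1) gives $\tau^{q_i}\to1$, and $\tau^{q_i}\ne1$. Fix a disc
$B_2\Subset B_1$. Along a subsequence there are $l_i$ such that $\tau^{l_iq_i}$ tends
to some $s$ with $0<\dist(s,1)<\delta$, while $\tau^{lq_i}B_2\subset B_1$ for
$0\le l\le l_i$. Iterating the inclusion gives $f^{(l_iq_i)}_y(0)\to0$ on
$\gamma B_2$. This contradicts (A1).

Now suppose that the connected invariant set $GB$ lies in $\Pi$. Over $GB$ no critical
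point escapes. The B\"ottcher map $\lim_n(f^{(n)}_y)^{1/d^n}$ is then conformal from
$\C\setminus\K_y$ onto $\{|\zeta|>1\}$ (compare \cite{Jo}). Its inverse $\Psi_y$ omits
$0$, is holomorphic in $y$, and satisfies $f_y\Psi_y(\zeta)=\Psi_{\tau y}(\zeta^d)$. Put
$s_y(\zeta)=-\log|\Psi_y(\zeta)|$. This is harmonic in $y$, and it is uniformly bounded
below when $\zeta$ is bounded. Fix $y_0\in Y$.

If $s_{y_0}$ is bounded above, Harnack's inequality shows that $\K_y$ contains a fixed
disc $D(r_0)$ for all $y\in Y$. By the Schwarz lemma,
$|f^{(q)}_y(w)-f^{(q)}_y(0)|\le2R|w/r_0|^2$ on this disc for $q\ge1$. If
$f^{(q_i)}_y(0)\to0$ on an open subset of $GB$, the convergence is uniform on $Y$, and
the trapping remark gives $Y\times\{0\}\subset\inte\K$. This is incompatible with
\eqref{eq:crit}, so (A) holds vacuously.

Otherwise $s_{y_0}$ takes every real value. Choose $\zeta_s$ with $s_{y_0}(\zeta_s)=s$,
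and put $\theta_y(s)=s_y(\zeta_s)$. Harnack's inequality gives (B2) and the bound on
$\theta_y(0)$. For $\zeta\ne\zeta'$, the function $y\mapsto\Psi_y(\zeta')/\Psi_y(\zeta)$
omits $0$ and $1$. By Schottky's theorem,
\[
s_y(\zeta)-s_y(\zeta')\le Q\big(1+(s_{y'}(\zeta)-s_{y'}(\zeta'))^+\big)
\qquad(y,y'\in Y).
\]
This gives (B1), and also $|s_y(\zeta)-\theta_y(s_{y_0}(\zeta))|\le Q$. In the situation
of (B3) it follows that $\zeta\mapsto\zeta^{d^q}$ maps $\{s_{y_0}\ge s+C'\}$ into
$\{s_{y_0}\ge s'-C'\}$, for a constant $C'$. The first set is a non-empty bounded subset
of $\{|\zeta|>1\}$, so it cannot be mapped into itself. Hence $s'\le s+2C'$.
\end{proof}

\subsection{Shallow returns}

In this subsection $V_0$ is fixed. We show that returns of depth $o(n)$ cannot produce
exponential contraction over a time of order $n$.

\begin{claim}\label{clm:reg}
For all $T,\eps>0$ there is $C(T,\eps)\ge0$ such that, for all intervals $J$ of times,
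\[
\sum_{k\in J}\big((d-1)\min(t_k,T)-a-\eps\big)\le C(T,\eps).
\]
\end{claim}

\begin{proof}
The sequence $g_k=(d-1)\min(t_k,T)-a$ is bounded. The numbers
$\bar g_j=\limsup_k(g_k+\dots+g_{k+j-1})$ are subadditive. It suffices to show that
$\bar g=\lim\bar g_j/j\le0$, so suppose $\bar g>0$.

For any $j_0$ and $g'<\bar g$, there are arbitrarily large $k$ at which all forward
averages of length at most $j_0$ are at least $g'$. Otherwise every late interval would
split, up to a bounded remainder, into blocks of average less than $g'$. So there are
$k_i\to\infty$ for which the limits $\Gamma_j=\lim_i(g_{k_i}+\dots+g_{k_i+j-1})$ exist and
satisfy $j\bar g\le\Gamma_j\le\bar g_j$. In particular
$\Gamma_j-\Gamma_l\ge(j-l)\bar g-o(l)$ for $j\ge l$.

Freeze $(u,w)$ at the centre of $V_0$. We may assume that
$F^{k_i}(z,u,w)\to(\gamma z,\psi(z))$ for $z\in B_0$. Let $(x',w')$ be within $\delta'$ of
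a point of this graph, and let $\rho x'=\gamma z$. Put
$e_j=|f^{(j)}_{x'}(w')-f^{(j)}_{\gamma z}(\psi(z))|$. As long as $e_j$ is below a fixed
threshold, \eqref{eq:attr} gives
\[
e_{j+1}\le e^{\bar g/2-(\Gamma_{j+1}-\Gamma_j)}e_j+C\delta'\mu^j.
\]
Hence $e_j\le C\delta'\sum_l\mu^le^{o(l)}$. For small $\delta'$ the threshold is never
reached, so $(x',w')\in\K$. This contradicts \eqref{eq:star}.
\end{proof}

\begin{proposition}\label{prop:shallow}
For all $\Lambda>1$ and $\eps_0>0$ there is $\eta>0$ such that, for all large $n$ and all
intervals $J\subset[n,\Lambda n]$,
\[
\sum_{k\in J}\big((d-1)\min(t_k,\eta n)-a\big)\le\eps_0n.
\]
In particular, $\sum_{n\le k\le\Lambda n}\min(t_k,Cn)=O(n)$ for each $C$.
\end{proposition}

\begin{proof}
Take a small $\eps<\nu/(2\Lambda)$. Put $a'=a+2\eps$ and $\eps'=\eps/(2+2a')$. By Lemma
\ref{lem:close}, $G$ can be partitioned into finitely many cells, say $M'$, with the
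following property. If $k<j$, if $\tau^k$ and $\tau^j$ lie in the same cell, and if $k$,
$t_k$ and $1/r$ are sufficiently large, then it is impossible that
\begin{equation}\label{eq:loop}
f^{(j-k)}_{\tau^kz}(D(r))\subset D(r^{1+\eps'})\quad\text{for all }z\in B_0.
\end{equation}
In case (A) this follows from (A2) by compactness of $G$. In case (B) it follows from
(B1)--(B3) once the cells are small.

Put $T=\eta n$ and $s_k=(1-\eps)\min(t_k,T)$. Fix $\lceil1/\eps\rceil$ disjoint ranges of
the form $[T_0,T_0+C(T_0,\eps)]$, all with $T_0$ large. The terms lying in one of these
ranges contribute at most the fraction $\eps$ of $\sum_Js_k$. From now on $T_0$ refers to
that range, and we reset to zero every $s_k$ lying in it. We claim that, for small $\eta$
and large $n$,
\begin{equation}\label{eq:gain}
\sum_{k\in I}\big((d-1)s_k-a'\big)<(dM'+2)T\quad\text{for every interval }I\subset J.
\end{equation}
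This gives $(1-\eps)^2(d-1)\sum_J\min(t_k,\eta n)\le a'|J|+(dM'+2)\eta n$. The proposition
follows on choosing first $\eps$ and then $\eta$ small.

Let $I=[k_0,k_1)$ be a shortest interval violating \eqref{eq:gain}. The sums over its
subintervals are then at most $(dM'+2+d)T$. For $k_0\le k\le k_1$ put
\[
\Gamma_k=\sum_{k_0\le l<k}\big((d-1)s_l-a'\big),\qquad \omega_k=\max(s_k,T_0)-\Gamma_k.
\]
Call $k$ a \emph{record} if $\omega_k>\omega_j$ for $k<j\le k_1$. For a record $k<k_1$, let
$\Delta_k$ be the drop in $\omega$ from $k$ to the next record. Since $\omega_{k_0}>0$, we have
$\Gamma_{k_1}\le T+\sum\Delta_k$.

Suppose that $k$ is a record with $s_k<T_0$. Then $s_j<T_0+\Gamma_j-\Gamma_k$ for
$k<j\le k_1$. By Claim \ref{clm:reg}, the first such $j$ with $s_j\ge T_0$ would have $s_j$
in the discarded range. So there is no such $j$. The records from $k$ onwards therefore
contribute $\Gamma_{k_1}-\Gamma_k\le C(T_0,\eps)$ to $\sum\Delta_k$.

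Suppose next that $k<k_1$ is a record with $s_k\ge T_0$. Put
\[
L_k=s_k-\Delta_k/d,\qquad L_j=\omega_k-\Delta_k+\Gamma_j\quad(k<j\le k_1).
\]
Then $L_j\ge\max(s_j,T_0)$ for $j>k$, and $L_{k+1}=dL_k-a'$. So $L_k\ge T_0/d$, and
$L_{j+1}=L_j+(d-1)\min(s_j,L_j)-a'$ for $k\le j<k_1$. The levels $L_j+\eps(j-k)$ are thus
allowed in \eqref{eq:tube}. They are at most $\nu n$ if $\eta$ is small, so they are allowed
over $S$.

Suppose that some $j\in(k,k_1]$ has $\tau^j$ in the cell of $\tau^k$ and $s_j\ge L_k$. Then
\[
L_j+\eps(j-k)\ge\max\{L_k,\,2L_k-a'(j-k)\}+\eps(j-k)\ge(1+\eps/a')L_k.
\]
Moreover $t_k$ and $t_j$ are at least $L_k/(1-\eps)$. Since $T_0$ is large, \eqref{eq:tube}
yields \eqref{eq:loop} with $r=\frac12r_\eps e^{-L_k}$, which is impossible. So
$s_j<s_k-\Delta_k/d$ for all later $j$ in the cell of $k$. By telescoping, the records of this
second kind contribute at most $dT$ in each cell.

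Altogether $\Gamma_{k_1}\le T+dM'T+C(T_0,\eps)$. For large $n$ this contradicts the choice of $I$.
\end{proof}

\subsection{Deep returns}

We say that $W$ is \emph{thin} if $\liminf\DD'_k/k>0$. By \eqref{eq:harnack}, $\nabla\phi_k$ is
then exponentially small on $V$. Put $L^*=\infty$ if $W$ is thin, and $L^*=\nu/(2d)$ otherwise.

Fix $V_0$ and $\Lambda$, and let $n\to\infty$ along a sequence. A \emph{skeleton} is a choice of
times $n\le k_1<\dots<k_H\le\Lambda n$ for each $n$, with $H$ fixed. We pass freely to
subsequences so that the limits below exist. Define
\begin{gather*}
b_j=\lim t_{k_j}/n,\qquad \gamma_j=\lim\tau^{k_j},\\
A_j=\sup_{\eta\in\mathbb Q_{>0}}\ \lim\frac1n\max_{k_j<k\le k_{j+1}}
\sum_{k_j<l<k}\big(a-(d-1)\min(t_l,\eta n)\big).
\end{gather*}
Note that $0\le A_j\le a\Lambda$. In case (A) of Lemma \ref{lem:close}, the colour of $j$ is
$\gamma_j$ and $\Theta_j$ is the identity. In case (B) there is a single colour, and
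$\Theta_j(s)=\lim\theta_{\tau^{k_j}z_0}(ns)/n$, where $z_0$ is the centre of $B_0$. We now have the
data of Section \ref{sec:routes}.

\begin{lemma}\label{lem:realise}
Suppose that an admissible route consisting of steps leads from $(j,L)$ to $(j',L')$, with $j<j'$
and $L<b_j$. Let $0<L''<\min(L',b_{j'})$ and $B_1\Subset B_0$. Then for large $n$ and all $z\in B_1$,
\[
f^{(k_{j'}-k_j)}_{\tau^{k_j}z}\big(D(e^{-Ln})\big)\subset D(e^{-L''n}).
\]
\end{lemma}

\begin{proof}
Write $k=k_j$ and $k'=k_{j'}$. As $L<b_j$, the disc $D(e^{-Ln})$ lies in the disc of level $Ln-O(1)$
about $\phi_k$. Apply \eqref{eq:tube} repeatedly with small $\eps$. Off the skeleton, replace $t_l$ by
$\min(t_l,\eta n)$, where $\eta$ is less than half of every level on the route. By the definition of
the costs, we obtain levels that stay above $\eta n$. At skeleton times we may take them to be $n$
times the levels of the route, up to an error $O(\eps n)$.

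If $W$ is not thin, Proposition \ref{prop:shallow} shows that for small $\eta$ these levels never
exceed $dL^*n+\nu n/2=\nu n$. So \eqref{eq:tube} applies over $S$, and the lemma follows.

Suppose that $W$ is thin. Let $X$ be the projection of $V_0$ to $\Omega$. Let $p_l(z)=F^l(z,u_0,w_0)$,
where $(z_0,u_0,w_0)$ is the centre of $V_0$. By the first paragraph and thinness, there are $\kappa>0$
and $L'''>L''$ with the following property. For $x=(z,u)\in X$ and $|w|<e^{-Ln}$,
\begin{equation}\label{eq:thin}
|F^{l-k}(\sigma^kx,w)-p_l(z)|\le e^{-\kappa n}\quad(k\le l\le k'),\qquad
|f^{(k'-k)}_{\sigma^kx}(w)|\le e^{-L'''n}.
\end{equation}
We must replace $\sigma^kx$ by $\tau^kz$.

Let $e^{a_1}>1$ be a Lipschitz constant for $F$ on a neighbourhood of the closure of the orbit of $V$.
Divide $[k,k']$ into a bounded number of blocks of length at most $\kappa n/(4a_1)$. The iterate of $F$
belonging to a block that starts at $l$ is defined and uniformly bounded on the ball of radius
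$e^{-\kappa n/2}$ about $p_l(z)$. Replace it by its Taylor polynomial of degree $q$ at $p_l(z)$. On the
ball of radius $2e^{-3\kappa n/4}$ the error is $O(e^{-q\kappa n/4})$.

Composing these polynomials gives, for each block endpoint $l$, a polynomial map $\Phi_{l,z}$ of
$\C^{m+1}$. For fixed $q$ its degree is bounded, and its coefficients are holomorphic in $z$ and of size
$e^{O(n)}$. Induction on the blocks gives the following comparison. \emph{If either the true orbit or
the polynomial orbit of a point is within $e^{-3\kappa n/4}$ of $p_l(z)$ at every block endpoint $l$, then
the two orbits differ there by $O(e^{a_1\Lambda n-q\kappa n/4})$.} Fix $q$ so large that this is
$o(e^{-(\kappa+L''')n})$.

By the comparison, the bounds \eqref{eq:thin} hold for the polynomial orbits, up to a factor $2$. Apply
Proposition \ref{prop:extra} in the variable $x$, to each coordinate of $\Phi_{l,z}(x,w)-p_l(z)$ and to the
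last coordinate $\Phi^*_z(x,w)$ of $\Phi_{k',z}$. For almost every $z\in B_0$ we obtain
\begin{align*}
\limsup\frac1n\log\sup_{|w|<e^{-Ln}}|\Phi_{l,z}(\tau^kz,w)-p_l(z)|&\le-\kappa,\\
\limsup\frac1n\log\sup_{|w|<e^{-Ln}}|\Phi^*_z(\tau^kz,w)|&\le-L'''.
\end{align*}
The functions under the upper limits are subharmonic in $z$ and uniformly bounded above. By Fatou's lemma
and the sub-mean value inequality, the bounds hold uniformly on $B_1$. The comparison now applies to
$(\tau^kz,w)$, and gives the result.
\end{proof}

\begin{claim}\label{clm:deep}
There is $K\ge1$, independent of $V_0$, $\Lambda$ and the skeleton, such that a route starting at a level
$L<L^*/K$ ends at level at most $KL$.
\end{claim}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:routes}. Consider two hits $(j,L)$ and $(j',L')$ on an admissible
route, separated by at least one step. Between them, each maximal run of steps starts at a hit. Lower the
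level slightly at the start of each run. By continuity this lowers $L'$ by an arbitrarily small amount, and
Lemma \ref{lem:realise} now applies to each run.

In case (B), (B3) shows that $\Theta_i^{-1}(\min(b_i,\cdot))$, evaluated at the current state, does not
increase from the start of a run to its end. It does not increase at a jump either. So (ii) holds, and $M=1$.

In case (A), $\gamma_j$ is critical because $b_j>0$. Jumps join times with the same limit in $G$, so the runs
can be composed over a slightly smaller disc $B_1$. Let $q_n$ be their total duration. Then
$\tau^{q_n}\to\gamma_{j'}\gamma_j^{-1}$. For any $L''<L'$, large $n$ and $y\in\gamma_jB_1$, the map
$f^{(q_n)}_y$ sends the closure of $D(e^{-Ln})$ into $D(e^{-L''n})$. If $\dist(\gamma_j,\gamma_{j'})<\delta$,
then (A1) gives $\gamma_j=\gamma_{j'}$ and (A2) gives $L'\le L$. So (ii) holds, and (i) holds with $M$ the largest
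size of a $\delta$-separated subset of $G$.
\end{proof}

\subsection{Subexponential decay}

\begin{proposition}\label{prop:window}
There are $K',\kappa_0>0$ with the following property. Let $\Lambda>1$ and $\eps>0$. For all large $n$ and
$n\le N\le\Lambda n$:
\begin{enumerate}
\item if $\DD'_n\le\kappa_0n$, then $\DD'_N\le K'\DD'_n+\eps n$;
\item if $W$ is thin, then $\DD_N\le K'\DD_n+\eps n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\kappa_0=\nu/(4dK)$ and $K'\ge C_2K$; one more condition on $K'$ appears below. We prove both statements
together, omitting the primes in (1). Suppose that the conclusion fails along a sequence $n\to\infty$, and let
$N$ be the first time at which it fails. We may assume that $\DD_n/n\to\lambda\in[0,\infty]$.

Suppose first that $\lambda=\infty$, which is possible only in (2). Take $V_0=V$. Suppose that, along a
subsequence, $h$ of the times $k\in[n,N)$ have $t_k/n\to\infty$. These times and $N$ form a skeleton, on which
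the steps take a large level $L$ to $d^hL-O(1)$. By Claim \ref{clm:deep}, $d^h\le K$. Take $h$ maximal. The other
depths are then $O(n)$, so their sum is $O(n)$ by Proposition \ref{prop:shallow}. By
\eqref{eq:harnack}--\eqref{eq:cauchy},
\[
\DD_{k+1}\le\DD_k+(d-1)C_2t_k\le C_3(\DD_k+1).
\]
Hence $\DD_N\le C_3^h(\DD_n+O(n))$. This is a contradiction if $K'>C_3^{\log_dK}$.

Now let $\lambda<\infty$. For $n\le k<N$ we have $\DD_k=O(n)$, and so $t_k(V)=O(n)$. By Proposition
\ref{prop:shallow} and \eqref{eq:harnack}, the plurisuperharmonic functions $\frac1n\sum_{n\le k<N}v_k$ are bounded
in $L^1(V)$. We may assume that they converge, locally in $L^1$ and almost everywhere, to a function $v$. By
Fatou's lemma, there is a Lebesgue point $p$ of $v$ at which they converge and at which
$\liminf\ell_n(p)/n\le\lambda$. Pass to a subsequence realising this lower limit.

Let $\eps_1>0$ be small. Let $V_1$ and $V_0$ be copies of $V$ centred at $p$, scaled by small factors $r_1$ and
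$r_0$. The mean value inequality gives
\[
t_k(V_0)\ge\Big(\frac{r_1}{r_1+r_0}\Big)^{2m+2}\operatorname{mean}_{V_1}v_k.
\]
Choosing first $r_1$ and then $r_0$ small, we obtain for large $n$
\begin{equation}\label{eq:thick}
\sum_{n\le k<N}\big(v_k(p)-t_k\big)\le\eps_1n,\qquad t_k=t_k(V_0).
\end{equation}
All terms of this sum are non-negative.

Put $\Sigma_k=\ell_n(p)+\sum_{n\le l<k}((d-1)v_l(p)-a)$ and $\lambda^*=K(\lambda+2d\eps_1)+\eps_1$. In (2) we have
$\Sigma_k=\ell_k(p)$. In (1) we have $\lambda^*<\nu/(2d)$, so \eqref{eq:chain} gives $\Sigma_k=\ell_k(p)+o(1)$ as long
as $\Sigma_l\le\lambda^*n$ for all $l\le k$. If $\Sigma_k\le\lambda^*n$ for all $k\le N$, then \eqref{eq:harnack} gives
$\DD_N\le C_2\lambda^*n+o(1)$. For small $\eps_1$ this is contrary to the choice of $N$. So there is a first $N'\le N$
with $\Sigma_{N'}>\lambda^*n$.

For rational $\eta>0$ let $\mathfrak m(\eta)$ be the limit of $\frac1n\sum t_k$, the sum being over those
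$k\in[n,N')$ with $t_k\ge\eta n$. This function is bounded and monotone. Choose $\eta_1$ with
$\mathfrak m(0+)-\mathfrak m(\eta_1)\le\eps_1$. Take as skeleton the times $n$ and $N'$, together with the boundedly many
times between them at which $t_k\ge\eta_1n$. Let $\lambda_j=\lim\Sigma_{k_j}/n$. Then $\lambda_1\le\lambda$ and
$\lambda_H\ge\lambda^*$, and \eqref{eq:cauchy} gives $b_j\le\lambda_j$ for $j<H$.

By Proposition \ref{prop:shallow}, the cost $A_j$ is unchanged if the maximum in its definition is replaced by the term
$k=k_{j+1}$. Removing the truncation at $\eta n$ then changes the costs by at most $(d-1)\eps_1$ in total. Together with
\eqref{eq:thick}, this gives
\[
\lambda_{j+1}\le\lambda_j+(d-1)b_j-A_j+e_j,\qquad e_j\ge0,\quad\sum_je_j\le2d\eps_1.
\]
Follow the steps from $(1,\lambda+2d\eps_1)$. By induction, the level at $j$ is at least $\lambda_j+\sum_{i\ge j}e_i$, and so is
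at least $b_j$ when $j<H$. The final level is therefore at least $\lambda^*$. This contradicts Claim \ref{clm:deep}.
\end{proof}

\begin{corollary}\label{cor:rad}
We have $\rad\circ F^k\ge e^{-o(k)}$ uniformly on $\frac12V$.
\end{corollary}

\begin{proof}
Take an integer $\Lambda\ge2K'+1$. If $W$ were thin, iterating Proposition \ref{prop:window}(2) with $N=\Lambda n$ would give
$\liminf\DD_k/k=0$. This is impossible, since $\DD'_k\le\DD_k$. So $\liminf\DD'_k/k=0$.

Let $\eps\le\kappa_0$, and let $n$ be large with $\DD'_n\le\eps n$. By Proposition \ref{prop:window}(1),
$\DD'_N\le(K'+1)\eps n$ for $n\le N\le\Lambda n$. In particular $\DD'_{\Lambda n}\le\eps\Lambda n$. By induction
$\limsup\DD'_k/k\le(K'+1)\eps$, and hence $\DD'_k=o(k)$.

Let $n\le N\le(1+\nu/(2a))n$, and put $g=\prod_{n\le k<N}d\phi_k^{d-1}$. By \eqref{eq:chain},
$g\nabla\phi_n=\nabla\phi_N+O(e^{-\nu n})$. So $-\log|g\nabla\phi_n|$ is uniformly bounded below on $4V$, and its infimum over
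$V$ is $o(n)$. By \eqref{eq:harnack} its mean is $o(n)$. Therefore
$\DD_N-\DD_n=\operatorname{mean}_V(-\log|g|)=o(n)$. Summing over a geometric sequence of such intervals gives $\DD_k=o(k)$.

The functions $\phi_k(x,\cdot)$ are bounded by $R$ on a fixed disc about each point of $V$. By Landau's lemma, the image of this
disc contains a disc about $\phi_k(x,w)$ of radius $|\partial_w\phi_k(x,w)|^2/C$. Thus $-\log\rad\circ F^k\le2\ell_k+O(1)$ on $V$.
The sub-mean value inequality gives the result.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We first show that $W_n$ meets $S\times\C$ for large $n$. Let $B'$ be the $z$-factor of $\frac12V$, freeze $(u,w)$ at the centre of
$V$, and write $F^n(z,u,w)=(x_n(z),\psi_n(z))$. Let $r_n$ be the infimum of $\rad\circ F^n$ on $\frac12V$. Consider the set of points
\[
\big(\chi_{\tau^nz}(v),w'\big),\qquad z\in B',\quad|v|<C\mu^n,\quad|w'-\psi_n(z)|<r_n/2.
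\]
It is open and connected, and it meets $S\times\C$. For a suitable $C$ it contains $(x_n(z),\psi_n(z))$, by \eqref{eq:attr}. Compare
each of its points with the latter point. The series in Lemma \ref{lem:shadow} is $O(\sum_{k\ge n}\mu^k/r_{k+1})$, which tends to zero by
Corollary \ref{cor:rad}. So for large $n$ the set lies in $\K$, and hence in $W_n$.

For such $n$ put $X_n=W_n\cap(S\times\C)$. Let $(y,w_0)\in X_n$, and let $w_1$ lie in the component of $\K^\circ_y$ containing $w_0$. A
neighbourhood of a path from $w_0$ to $w_1$ lies in $\K_{y'}$ for all $y'\in S$ near $y$. So for $(x',w')$ near $(y,w_1)$, the points $w_0$ and
$w'$ are at bounded hyperbolic distance in a vertical component over $\rho x'$.

Apply Corollary \ref{cor:rad} to the wandering component $W_n$, with $V$ centred at $(y,w_0)$. It shows that the series of Lemma
\ref{lem:shadow}, with $(x,w)=(\rho x',w_0)$, is $O(|x'-\rho x'|)$. Hence $(y,w_1)\in\inte\K$. As $w_1$ was arbitrary, the whole component of
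$\K^\circ_y$ lies in the slice of $W_n$.

The sets $X_n$ therefore satisfy the hypotheses of Proposition \ref{prop:area}. They are pairwise disjoint, which is a contradiction.
\end{proof}

\subsection{The role of the hypotheses}\label{sec:nec}

Recurrence of the base cannot be dropped. Astorg and Boc Thaler \cite{ABT} construct quadratic skew products with wandering components over a
parabolic basin.

We do not know whether the other restrictions are necessary. Both enter in Lemma \ref{lem:close}. The assumption on $\dim S$ ensures that proper
closed subgroups of $G$ are finite. Unicriticality ensures that no critical point escapes over an invariant annulus on which one critical orbit is
bounded. Since iterates of $F$ are not unicritical, the theorem also does not cover cycles of semi-Siegel domains of period greater than one.

\section{Applications}\label{sec:apps}

For a polynomial map of $\C^3$, a \emph{Fatou component with bounded orbits} means a component of the interior of the set of points with bounded
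orbit.

\subsection{Application I: Forcing by two quadratic polynomials}

Ji and Shen \cite{JS} exclude wandering components for quadratic skew products of $\C^2$ over $z\mapsto\lambda z+z^2$ with $|\lambda|<1$. The following
three-dimensional statement allows each of two multipliers to be attracting or irrationally neutral.

\begin{corollary}
Let $\lambda_1,\lambda_2$ lie in the closed unit disc, neither being a root of unity. For every $d\ge2$ and every polynomial $c$, each Fatou component
with bounded orbits of
\[
(z_1,z_2,w)\mapsto\big(\lambda_1z_1+z_1^2,\ \lambda_2z_2+z_2^2,\ w^d+c(z_1,z_2)\big)
\]
is eventually periodic.
\end{corollary}

\begin{proof}
The component projects into a bounded Fatou component of each of the two quadratic polynomials. A quadratic polynomial has at most one non-repelling
cycle in $\C$. By Sullivan's theorem and the classification of periodic components \cite{Mi}, each projection is eventually mapped into the immediate basin
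or the Siegel disc $\Omega_i$ of the origin. The product $\Omega_1\times\Omega_2$ is a recurrent base of dimension two, and the Main Theorem applies.
\end{proof}

\subsection{Application II: Forcing by a H\'enon map}

\begin{corollary}
Let $\sigma$ be a complex H\'enon map with a fixed point whose eigenvalues are $\lambda_1,\lambda_2$. Suppose that $|\lambda_2|<1$, and that either
$|\lambda_1|<1$ or $\lambda_1=e^{2\pi i\alpha}$ with $\alpha$ Diophantine. Let $\Omega$ be the basin of the fixed point in the first case, and the set of
points whose orbits enter a small linearising bidisc in the second. For every $d\ge2$ and every polynomial $c$, the map
\[
(x,w)\mapsto(\sigma x,w^d+c(x))
\]
has no wandering Fatou component whose projection meets $\Omega$.
\end{corollary}

\begin{proof}
In the first case the fixed point has a neighbourhood $\Omega_0$ that is a recurrent base. In the second, $\sigma$ is linearisable at the fixed point by
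Siegel's theorem in several variables \cite{Ze}, and the linearising bidisc $\Omega_0$ is a recurrent base. A component whose projection meets $\Omega$ has a
forward image meeting $\Omega_0\times\C$. That image meets a Fatou component of the restricted skew product, which is eventually periodic by the Main Theorem.
The original component is therefore eventually periodic as well.
\end{proof}

\end{document}
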